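\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Complements of hyperdeterminants}
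\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space of nondegenerate tensors of a given format has the integral homology of an explicit infinite loop space, in a range of degrees that grows linearly with the third largest side of the format. For the boundary format and beyond, the homotopy groups agree as well. For polynomials, the infinite loop space has one layer for each irreducible factor of the symmetrized hyperdeterminant.
\end{abstract}

\maketitle

\section{Introduction}

The square matrices with nonzero determinant form the group $\GL_n(\CC)$. Its cohomology is an exterior algebra, and Bott \cite{Bott} showed that its homotopy groups in degrees below $2n$ alternate between $0$ and $\ZZ$. This article treats the corresponding question for the hyperdeterminant.

Let $V_1,\dots,V_d$ be complex vector spaces of dimensions $n_1\geq\dots\geq n_d\geq 2$. A multilinear form $T\in(V_1\otimes\dots\otimes V_d)^*$ is \emph{degenerate} if there are nonzero vectors $v_i\in V_i$ such that
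\[
T(v_1,\dots,v_{i-1},V_i,v_{i+1},\dots,v_d)=0\qquad\text{for every } i.
\]
The degenerate forms make up the dual of the Segre variety $X=\PP V_1\times\dots\times\PP V_d$. We write $N_\bn$ for the space of nondegenerate forms of format $\bn=(n_1,\dots,n_d)$, and we put
\[
Y=\PP V_2\times\dots\times\PP V_d,\qquad m=\dim Y,\qquad \delta=m-n_1 .
\]
The dual variety is a hypersurface exactly when $\delta\geq-1$, and its equation is then the hyperdeterminant $\Det$ \cite{GKZ}. The case $\delta=-1$ is the \emph{boundary format}. For $d=3$ and $\delta<0$, the points of $N_\bn$ are presentations of Steiner bundles \cite{AO}.

Among the open problems in Ottaviani's survey \cite[\S 11]{Ottaviani} is the computation of the homology and homotopy groups of $N_\bn$. In a few formats $N_\bn$ is a single orbit. In general it has many moduli, the degree of $\Det$ is exponentially large, and the singular locus of the hypersurface is complicated \cite{WZ}.

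The same question can be asked for polynomials. Oeding \cite{Oeding} proved that the hyperdeterminant of a form of degree $d$ in $n\geq3$ variables has one irreducible factor for each partition $\lambda\neq(d-1,1)$ of $d$. That factor defines the dual of the Chow variety $\Chow_\lambda$ of products $v_1^{\lambda_1}\cdots v_s^{\lambda_s}$. For cubics, for example, there are two factors, so the first homology group of the complement is $\ZZ^2$. We will see that in many variables the same Chow varieties govern the higher homology groups.

The article is organized as follows. Section~\ref{sec:top} compares the complement of a discriminant with a space of continuous maps. Section~\ref{sec:multi} verifies the hypotheses of this comparison for tensors. Section~\ref{sec:geom} does so for Chow varieties, and establishes two further properties of the boundary format. Section~\ref{sec:main} proves the main results, which we now state. Throughout, $d\geq3$.

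For a smooth locally closed subvariety $Z$ of a projective space, let $J$ be the dual of the bundle of affine tangent spaces of $Z$. The virtual bundle $J-TZ-\RR$ has real rank one, and we denote its Thom spectrum by
\[
\bM(Z)=Z^{J-TZ-\RR}.
\]

\begin{theorem}\label{thm:cube}
Let $\bn=(n,\dots,n)$. There is a map $N_\bn\to\Omega^\infty\bM(X)$ which induces an isomorphism on $H_i(-;\ZZ)$ for $i<\lfloor n/5\rfloor$.
\end{theorem}

Near the boundary format the answer changes. To describe it for all formats, let $L=\mathcal O_Y(1,\dots,1)$, and let $\zeta=TY-L^{\oplus n_1}$, a virtual bundle of complex rank $\delta$. Let $\cS\to Y$ be the bundle of surjective linear maps $T_yY\to L_y^{\oplus n_1}$. Define
\[
\bE_\bn=\text{homotopy fibre of }\ \cS^{-\zeta}\longrightarrow Y^{-\zeta}.
\]
If $\delta<0$, then $\cS$ is empty and $\bE_\bn=\Sigma^{-1}Y^{-\zeta}$.

\begin{theorem}\label{thm:main}
For every format there is a map $N_\bn\to\Omega^\infty\bE_\bn$ with the following properties.
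\begin{enumerate}
\item If $\delta\geq0$, it is an isomorphism on $H_i(-;\ZZ)$ for $i<\lfloor n_3/5\rfloor$.
\item If $\delta=-1$, it is an isomorphism on $H_i(-;\ZZ)$ for $i<n_3$, and on $\pi_i$ for $i<\lfloor n_3/2\rfloor$.
\item If $\delta=-a\leq-2$, it is an isomorphism on $H_i(-;\ZZ)$ and on $\pi_i$ for
$i<(2a-1)(\lceil n_3/a\rceil+1)-1$.
\end{enumerate}
\end{theorem}

For polynomials we use the notation of \cite{Oeding}. Let $\dim V=n$, and let $\mu$ be a partition of $d$. The $\mu$-discriminant is the equation of the dual of the Segre--Veronese variety of type $\mu$; for $\mu=(1^d)$ it is the hyperdeterminant. Let $U_{\mu,n}\subset S^dV^*$ be the set of forms with nonzero $\mu$-discriminant. Write $\lambda\prec\mu$ if $\mu$ refines $\lambda$, with equality allowed. Let $\Chow_\lambda^\circ\subset\Chow_\lambda$ be the smooth open subset on which the points $[v_i]$ are distinct.

\begin{theorem}\label{thm:poly}
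There are a spectrum $\bE_{\mu,n}$ and a map $U_{\mu,n}\to\Omega^\infty\bE_{\mu,n}$ which is an isomorphism on $H_i(-;\ZZ)$ whenever $n\geq d(d+1)(i+2)$. The spectrum has a finite filtration whose layers are
\[
\bM(\Chow^\circ_\lambda),\qquad \lambda\prec\mu,\quad\lambda\neq(d-1,1).
\]
\end{theorem}

Over $\QQ$ these statements give generating functions.

\begin{cor}\label{cor:rational}
In the homological ranges above, the rational cohomology ring agrees with a free graded-commutative algebra. Its generators are as follows.
\begin{enumerate}
\item For $\bn=(n,\dots,n)$, the number of generators of degree $i$ is the coefficient of $t^i$ in $t/(1-t^2)^d$.
\item For an arbitrary format, the space of generators of degree $i$ is $H^{i+2\delta+1}(Y,\cS;\QQ)$. For the boundary format the generating function is $t/(1-t^2)^{d-1}$.
\item For $U_{\mu,n}$, writing $\lambda=(1^{m_1},2^{m_2},\dots)$, the generating function is
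\[
t\sum_{\lambda\prec\mu,\ \lambda\neq(d-1,1)}\ \prod_{p}\ \prod_{r=1}^{m_p}\frac{1}{1-t^{2r}} .
\]
\end{enumerate}
\end{cor}

Unlike that of $\GL_n$, the integral homology need not stabilize.

\begin{cor}\label{cor:periodic}
Fix $d$ and $i$. The group $H_i(N_{(n,\dots,n)};\ZZ)$ is a periodic function of $n$ for $n\geq5(i+1)$. For $n\geq15$, the group $H_2$ is $\ZZ/2$ if $d(n-1)$ is odd, and is zero otherwise.
\end{cor}

\begin{remark}
These results answer Ottaviani's question in a stable range. They do not give all degrees, and we do not claim that the ranges are optimal. Some restriction to formats with three large sides is needed: for $d=2$ the formula of Corollary~\ref{cor:rational}(1) is false. Also, the statement on homotopy groups does not extend to $\delta=0$. There a nondegenerate tensor cuts out $\deg Y$ distinct points of $Y$, and $\pi_1(N_\bn)$ permutes them by the full symmetric group.
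\end{remark}

Complements of discriminants have been compared with mapping spaces since the work of Segal \cite{Segal} and Vassiliev \cite{Vassiliev}; see also \cite{Mostovoy,Tommasi,VW}. The closest result to ours is Aumonier's h-principle \cite{Aumonier}, and spectra of Madsen--Tillmann type such as $\cS^{-\zeta}$ occur in his work on hypersurfaces \cite{Aumonier2}. His range grows with the jet ampleness of the bundle. The bundle $\mathcal O(1,\dots,1)$ is only $1$-jet ample, so his theorem gives nothing in positive degrees when the hyperdeterminant exists. In Theorem~\ref{thm:main}(3) it gives the range $i<4a-3$. For the topology of tensors of small rank, see \cite{CLQY}.

We borrow conical resolutions from Vassiliev, and the use of the Stone--Weierstrass theorem from Mostovoy and Aumonier. Two things are different here. First, we allow singular points to impose dependent conditions, and we show that this happens only in high codimension. Second, we enlarge the space of maps by one real dimension at a time, which replaces the comparison of spectral sequences by a dimension count.

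We work over $\CC$. Dimensions are real in Section~\ref{sec:top}, except for those of complex linear spaces, and are complex afterwards.

\section{Topological ingredients}\label{sec:top}

\subsection{Linear discriminants}
Let $Y$ be any compact semialgebraic set. Let $W$ and $\cH$ be finite dimensional complex vector spaces, with $\cH$ Hermitian. A \emph{linear discriminant} assigns a linear subspace $\ker_y(w)\subset\cH$ to each $y\in Y$ and $w\in W$, subject to two conditions:
\begin{itemize}
\item the set $\{(y,w,z)\mid z\in\ker_y(w)\}$ is closed and semialgebraic;
\item for each $y$ and each subspace $Z\subset\cH$, the set $K_{y,Z}=\{w\mid Z\subset\ker_y(w)\}$ is a linear subspace of $W$.
\end{itemize}
Put $D_y=\{w\mid\ker_y(w)\neq0\}$. When $\cH=\CC$, a linear discriminant is simply a closed family of linear subspaces $D_y\subset W$. We will compare
\[
U=W\setminus\bigcup_y D_y
\qquad\text{and}\qquad
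\cU=\{f\in C^0(Y,W)\mid f(y)\notin D_y\text{ for all }y\}.
\]
The first is the set of constant maps in the second.

A \emph{configuration} $\gamma$ assigns a subspace $\gamma(y)\subset\cH$ to each $y$, and this subspace is zero for all but finitely many $y$. Configurations are ordered by pointwise inclusion. With complex dimensions, put
\begin{gather*}
|\gamma|=\sum_y\dim\gamma(y),\qquad \|\gamma\|=\sum_y(\dim\gamma(y))^2,\\
c(\gamma)=\sum_y\codim K_{y,\gamma(y)},\qquad K_\gamma=\bigcap_yK_{y,\gamma(y)} .
\end{gather*}
Call $\gamma$ \emph{independent} if $\codim K_\gamma=c(\gamma)$. An \emph{extension} of $\gamma$ is a configuration $\gamma'\geq\gamma$ with $|\gamma'|=|\gamma|+1$. It \emph{imposes $e$ conditions} if $\dim K_\gamma/K_{\gamma'}=e$.

\begin{theorem}\label{thm:compare}
Let $a\geq1$ and $k\geq0$ be integers. Suppose we are given a semialgebraic class of configurations, called \emph{free}, with the following properties.
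\begin{enumerate}
\item[(F1)] The zero configuration is free, subconfigurations of free configurations are free, and free configurations are independent.
\item[(F2)] The free $\gamma$ with $c(\gamma)=c$ and $\|\gamma\|=\omega$ form a set of dimension at most $2(c-a\omega)$.
\item[(F3)] Let $\gamma$ be free with $|\gamma|=j\leq k$. Among its extensions that impose $e$ conditions, the free ones form a set of dimension at most $2(e-a)$. The others form a set of dimension at most $2\bigl(e-a(k+1-j)\bigr)$.
\end{enumerate}
Then $H_i(\cU,U;\ZZ)=0$ for $i<(2a-1)(k+1)$.
\end{theorem}

A set of negative dimension is understood to be empty. We use three standard facts about compactly supported cohomology of locally compact semialgebraic sets. It vanishes above the dimension. It vanishes in all degrees for a closed half-space. Finally, it vanishes for the source of a map if it vanishes for every fibre.

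\begin{proof}
Put $\rho=(2a-1)(k+1)$. Let $P$ be a finite dimensional real space of polynomial maps $Y\to W$. Let $P_0\subset P$ be a hyperplane containing the constant maps, and let $P_+$ be a closed half-space bounded by $P_0$. The main point is to prove that
\begin{equation}\label{eq:half}
H^p_c(\cU\cap P_+)=0\qquad\text{for }p>\dim P-\rho .
\end{equation}

\smallskip\noindent\emph{Step 1: wild maps are rare.}
For $f\in P$, let $\Sing f$ be the assignment $y\mapsto\ker_y f(y)$. Call $f$ \emph{tame} if $\Sing f$ is a free configuration with $|\Sing f|\leq k$, and \emph{wild} otherwise. Let $P_\gamma$ be the linear space of those $f$ with $\Sing f\geq\gamma$. If $\gamma$ is free, independence shows that $P_\gamma$ has codimension $2c(\gamma)$ and that
\begin{equation}\label{eq:span}
P_\gamma+W=P .
\end{equation}

We claim that for $\gamma$ free with $|\gamma|=j\leq k+1$, the wild maps have codimension at least $2a(k+1-j)$ in $P_\gamma$. This is trivial for $j=k+1$, and we use descending induction. A wild $f\in P_\gamma$ lies in $P_{\gamma'}$ for some extension $\gamma'$. If $\gamma'$ imposes $e$ conditions, then $P_{\gamma'}$ has codimension at least $2e$ in $P_\gamma$, because $K_\gamma/K_{\gamma'}$ injects into $P_\gamma/P_{\gamma'}$. By (F3), the union of the $P_{\gamma'}$ over non-free $\gamma'$ has the required codimension. By (F3) and induction, the wild maps arising from free $\gamma'$ have codimension at least
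\[
2e+2a(k-j)-2(e-a)=2a(k+1-j).
\]
This proves the claim.

Let $B\subset P$ be the closure of the set of wild maps. It is disjoint from the open set $\cU\cap P$. The frontier of a semialgebraic set has smaller dimension than the set. Hence the tame maps in $B$ have codimension at least $2a(k+1)+1$ in $P$.

\smallskip\noindent\emph{Step 2: a resolution.}
Let $\mathfrak M$ be the set of finitely supported measures $\eta$ on $Y$ with values in positive semidefinite operators on $\cH$, whose ranks add up to at most $k$. Taking images of these operators gives a configuration $\gamma_\eta$. The measures with a given configuration $\gamma$ form a cell of dimension $\|\gamma\|$.

The moments of degree at most $2k$ embed $\mathfrak M$ in a real vector space. Its image is closed and semialgebraic, since it is the image of the proper map
\[
(y_i,z_i)_{i\leq k}\longmapsto\sum_i z_iz_i^*\,\delta_{y_i}
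\]
from $(Y\times\cH)^k$. For the same reason,
\[
R=\{(f,\eta)\in P_+\times\mathfrak M\mid f\in P_{\gamma_\eta}\}
\]
is closed and semialgebraic. Let $R_B$ be the part of $R$ where $f\in B$, and let $R^\circ=R\setminus R_B$.

The fibre of $R^\circ$ over $f\in P_+\setminus B$ is the product of the positive semidefinite cones on the spaces $\ker_yf(y)$. This is a point if $f\in\cU$, and is homeomorphic to a closed half-space otherwise. Therefore
\begin{equation}\label{eq:res}
H_c^*(\cU\cap P_+)\cong H_c^*(R^\circ).
\end{equation}

\smallskip\noindent\emph{Step 3: a dimension count.}
We show that the pairs $(f,\eta)\in R_B$ with $\gamma_\eta$ free form a set of dimension at most $\dim P-\rho-1$.

Consider first the pairs with $f$ wild and $|\gamma_\eta|=j$. By (F2), Step 1 and the inequality $\|\gamma_\eta\|\geq j$, their dimension is at most
\[
\dim P-(2a-1)j-2a(k+1-j)\leq\dim P-2a(k+1)+k=\dim P-\rho-1 .
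\]
Next consider the pairs with $f$ tame and $\|\Sing f\|=\omega$. By Step 1 and (F2), these $f$ have codimension at least $\max\{2a(k+1)+1,\,2a\omega\}$. For each of them $\eta$ moves in a set of dimension $\omega$. The bound follows from the first term of the maximum if $\omega\leq k+1$, and from the second if $\omega\geq k+2$.

\smallskip\noindent\emph{Step 4: proof of \eqref{eq:half}.}
Stratify $\mathfrak M$ by finitely many semialgebraic cells, so that on each cell $\gamma_\eta$ is either always free or never free. Over a cell of the second kind $R^\circ$ is empty, by (F1).

Over a cell $\sigma$ of the first kind, the fibres of $R|_\sigma\to\sigma$ are the sets $P_{\gamma_\eta}\cap P_+$. By \eqref{eq:span}, $P_{\gamma_\eta}$ is not contained in $P_0$. So these fibres are closed half-spaces, and $H^*_c(R|_\sigma)=0$. It follows that
\[
H^p_c(R^\circ|_\sigma)\cong H_c^{p-1}(R_B|_\sigma),
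\]
which vanishes for $p>\dim P-\rho$ by Step 3. The long exact sequences of the stratification, together with \eqref{eq:res}, give \eqref{eq:half}.

\smallskip\noindent\emph{Step 5: conclusion.}
The space $\cU\cap P_+$ is an oriented manifold with boundary $\cU\cap P_0$. By Lefschetz duality, \eqref{eq:half} says that $H_i(\cU\cap P_+,\cU\cap P_0)=0$ for $i<\rho$. The same holds for the opposite half-space. Excision gives $H_i(\cU\cap P,\cU\cap P_0)=0$ for $i<\rho$.

Starting from $W$ and adding one real dimension at a time, we obtain $H_i(\cU\cap P,U)=0$ for $i<\rho$ and every $P\supset W$. Finally, $\cU$ is open in $C^0(Y,W)$, and polynomial maps are dense by the Stone--Weierstrass theorem. So any map from a finite simplicial pair to $(\cU,U)$ is homotopic, after subdivision, to a piecewise linear map with polynomial vertices. Such a map has its image in some $P$.
\end{proof}

\subsection{Passage to spectra}
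If $U$ is nonempty, a point $w_0\in U$ gives a base point in every $W\setminus D_y$.

\begin{prop}\label{prop:stable}
Suppose $U\neq\emptyset$, and let $\emptyset=Y_0\subset\dots\subset Y_p=Y$ be closed semialgebraic subsets. Suppose that $Y_\alpha^\circ=Y_\alpha\setminus Y_{\alpha-1}$ is a smooth manifold of dimension $2m_\alpha$. Suppose that over it the spaces $W\setminus D_y$ form a bundle $F_\alpha$ with $\nu_\alpha$-connected fibres, where $\nu_\alpha\geq2m_\alpha$.

Then there are a spectrum $\bE$ and a map $\cU\to\Omega^\infty\bE$ which is $\min_\alpha(2\nu_\alpha-2m_\alpha+1)$-connected. The spectrum has a finite filtration whose layers are the spectra $\Gamma_c(Y_\alpha^\circ;\Sigma^\infty F_\alpha)$ of compactly supported sections of the fibrewise suspension spectra.
\end{prop}

\begin{proof}
Let $\cU_r(Y_\alpha)$ be the space of maps $Y_\alpha\to W\times\RR^r$ whose value at $y$ avoids $D_y\times\{0\}$. To a map $f$ associate the path $(f\sin\theta,\cos\theta)$, $0\leq\theta\leq\pi$, in $\cU_{r+1}(Y_\alpha)$. Its endpoints do not depend on $f$, and comparison with the path of $w_0$ turns it into a loop. The resulting maps $\cU_r\to\Omega\,\cU_{r+1}$ define spectra $\bE(Y_\alpha)$, compatibly with restriction. Put $\bE=\bE(Y)$.

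The restriction $\cU_r(Y_\alpha)\to\cU_r(Y_{\alpha-1})$ is a Serre fibration. To see this, take a compact family of maps on $Y_\alpha$ and a homotopy of their restrictions, and extend the homotopy by Tietze's theorem. The extension avoids the closed forbidden set over a neighborhood of $Y_{\alpha-1}$. Multiplying the time by a function supported in this neighborhood and equal to $1$ on $Y_{\alpha-1}$ gives a lift.

The fibre consists of the maps equal to $w_0$ on $Y_{\alpha-1}$. Since $w_0$ has a convex neighborhood in $U$, the fibre is weakly equivalent to the subspace of maps equal to $w_0$ near $Y_{\alpha-1}$.

Now $(W\times\RR^r)\setminus(D_y\times\{0\})$ has the homotopy type of the $r$-fold suspension of $W\setminus D_y$, and our maps are fibrewise the suspension maps. This identifies the layers. By Freudenthal's theorem, $F_\alpha\to\Omega^\infty\Sigma^\infty F_\alpha$ is fibrewise $(2\nu_\alpha+1)$-connected. By obstruction theory, the induced map of compactly supported sections is a $(2\nu_\alpha-2m_\alpha+1)$-connected map of connected spaces. Induction on $\alpha$ finishes the proof.
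\end{proof}

The layers are computed by Poincar\'e duality for parametrized spectra \cite{MS}. It identifies compactly supported sections over a manifold $Z$ with homology twisted by $-TZ$. In particular, if $F$ is fibre homotopy equivalent to the sphere bundle of a vector bundle $J$, then
\begin{equation}\label{eq:PD}
\Gamma_c(Z;\Sigma^\infty F)\simeq Z^{J-TZ-\RR}.
\end{equation}

\section{Singular points of multi-linear forms}\label{sec:multi}

We return to the notation of the introduction, with $W=(V_1\otimes\dots\otimes V_d)^*$. We do not distinguish a projective point from a vector representing it. Put $V'=V_4\otimes\dots\otimes V_d$, with $V'=\CC$ if $d=3$. Let $X'\subset\PP V'$ be the Segre variety, and let $m'=\dim X'$. A point of $Y$ is written $y=b\otimes c\otimes s$ with $s\in X'$, and a point of $X$ is written $x=z\otimes y$. The affine tangent space of $X$ at $x$ is
\begin{equation}\label{eq:tangent}
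\begin{split}
\hT_x={}&V_1\otimes b\otimes c\otimes s+z\otimes V_2\otimes c\otimes s\\
&+z\otimes b\otimes V_3\otimes s+z\otimes b\otimes c\otimes\hT_sX' .
\end{split}
\end{equation}
A form is degenerate if and only if it annihilates some $\hT_x$. We use three linear discriminants, each of which has $U=N_\bn$.

\begin{enumerate}
\item[(A)] Suppose $\delta\geq0$. The base is $Y$, $\cH=V_1$, and the nonzero vectors of $\ker_y(T)$ are those $z$ with $T(\hT_{z\otimes y})=0$. A configuration consists of points $y_i=b_i\otimes c_i\otimes s_i$ and nonzero subspaces $Z_i\subset V_1$. Call it free if the $Z_i$ form a direct sum, the $b_i$ are linearly independent, and the $c_i$ are linearly independent.
\item[(B)] Suppose $n_1=n_2$. The base is $X$, $\cH=\CC$, and $D_x=\hT_x^\perp$. A configuration is a set of points $z_i\otimes y_i$. Define freeness as in (A), with $Z_i=\CC z_i$.
\item[(C)] Suppose $\delta<0$. The base is $Y$, $\cH=\CC$, and $D_y=(V_1\otimes y)^\perp$. Call a set of points $y_i$ free if the $b_i$ are linearly independent and the $c_i$ are linearly independent.
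\end{enumerate}
In (C), a form $T\in D_y$ is indeed degenerate. The remaining conditions in \eqref{eq:tangent} are $m$ linear equations on $z$, and $m<n_1$.

\begin{lemma}\label{lem:interior}
In cases \textup{(A)} and \textup{(B)}, conditions \textup{(F1)--(F3)} hold with $a=1$ and $k=\lfloor n_3/5\rfloor$.
\end{lemma}

\begin{proof}
Let $\gamma$ be free. By a \emph{point of $\gamma$} we mean a point $z\otimes y_i\in X$ with $z\in Z_i$. Then $K_\gamma$ is the annihilator of the sum $\hT_\gamma$ of the tangent spaces at the points of $\gamma$.

Choose bases of $V_1,V_2,V_3$ adapted to the $Z_i$, $b_i$ and $c_i$. The tangent spaces over $y_i$ involve only basis tensors for which at least two of the first three indices belong to $i$. These sets of basis tensors are disjoint for different $i$, which proves (F1).

In case (B) each point has $\dim X$ parameters and imposes $\dim X+1$ conditions. This gives (F2) and the first half of (F3).

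In case (A), a pair $(y_i,Z_i)$ with $\dim Z_i=r$ has $m+r(n_1-r)$ parameters and imposes $n_1+rm$ conditions. The difference is $r^2+(r-1)\delta\geq r^2$, which gives (F2). A free extension either adds a new $y$, and is counted as in (B), or enlarges some $Z_i$. In the latter case it has fewer than $n_1$ parameters and imposes $m\geq n_1$ conditions. This gives the first half of (F3).

It remains to treat non-free extensions. Let $|\gamma|=j\leq k$. Such an extension is obtained by adding a point $x=z\otimes b\otimes c\otimes s$ that is not a point of $\gamma$. At least one of $z,b,c$ lies in the span of the corresponding coordinates of the points of $\gamma$. The extension imposes $e=\dim(\hT_\gamma+\hT_x)/\hT_\gamma$ conditions.

Regard $V_1,V_2,V_3,V'$ as four factors, numbered by $h=1,\dots,4$. Let $A_h$ be the span of the $h$-th coordinates of $x$ and of the points of $\gamma$. Let $\pi_h$ be the quotient map by $A_h$ in the $h$-th factor. At $x$ and at each point of $\gamma$, the map $\pi_h$ kills all summands of \eqref{eq:tangent} except the $h$-th. Hence
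\[
e\geq e_1+e_2+e_3+e_4,\qquad\text{where } e_h=\dim\pi_h(\hT_\gamma+\hT_x)/\pi_h(\hT_\gamma).
\]

Say that $x$ is \emph{$h$-adjacent} if it agrees with some point of $\gamma$ in all coordinates other than the $h$-th. This happens for at most one $h$. Indeed, two adjacencies would have one of the first three coordinates in common. By freeness they would involve the same $i$, and $x$ would be a point of $\gamma$.

Let $x^{(h)}$ be the product of the coordinates of $x$ other than the $h$-th. Consider the span of the corresponding products for the points of $\gamma$. An element of this span is a sum with at most one decomposable term for each $i$, and in at least two factors these terms have linearly independent coordinates. It is therefore decomposable only if it has a single term. So if $x$ is not $h$-adjacent, then $x^{(h)}$ lies outside this span. In that case
\[
e_h=n_h-\dim A_h\quad(h\leq3),\qquad e_4\geq m'+1-\dim A_4 .
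\]
We always have $\dim A_h\leq j+1$. We have $\dim A_h\leq j$ for at least one $h\leq3$, and for all $h\neq h_0$ if $x$ is $h_0$-adjacent.

If $x$ is $4$-adjacent to a point over $y_i$, then $s\neq s_i$. The affine tangent spaces at two distinct points of $X'$ meet in dimension at most $n_4$. More precisely, the intersection has dimension $n_h$ if the points differ only in the factor $V_h$, dimension $2$ if they differ in exactly two factors, and dimension $0$ otherwise. Thus
\[
e_4=\dim\,(\hT_sX'+\hT_{s_i}X'+A_4)/(\hT_{s_i}X'+A_4)\geq m'+1-n_4-j .
\]

We obtain the following bounds.
\[
\begin{array}{l|l|l}
\text{adjacency}&e\text{ is at least}&\text{parameters of $x$, at most}\\ \hline
\text{none}&\dim X+1-4j&\dim X-n_3+j\\
1&n_2+n_3-2j&n_2-1\\
2&n_1+n_3-2j&n_2+j-2\\
3&n_1+n_2-2j&n_3+j-2\\
4&n_1+n_2+n_3-n_4+m'+1-4j&m'+j-1
\end{array}
\]
For $1$-adjacency, the parameter bound holds in (B) because $n_1=n_2$. It holds in (A) because the extension is non-free only if $z\in\sum Z_i$.

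In every row, the number of conditions exceeds the number of parameters by at least $n_3+1-5j$. Since $j\leq k$ and $5k\leq n_3$, this is at least $k+1-j$.
\end{proof}

\begin{lemma}\label{lem:exterior}
In case \textup{(C)}, conditions \textup{(F1)--(F3)} hold with $a=-\delta$ and $k=\lceil n_3/a\rceil$.
\end{lemma}

\begin{proof}
As in the preceding proof, the span of a free set meets $Y$ only in that set. So every extension of a free set imposes $n_1=m+a$ conditions. This gives (F1), (F2) and the first half of (F3).

A non-free extension of a free set of size $j$ requires $j\geq1$, and has at most $m-(n_3-j)$ parameters. We therefore need $n_3-j\geq a(k-j)$. This holds because $a(k-j)\leq n_3-1-a(j-1)$.
\end{proof}

\section{Geometric ingredients}\label{sec:geom}

\subsection{Tangent spaces of Chow varieties}
Let $y=v_1^{\lambda_1}\cdots v_s^{\lambda_s}\in\Chow^\circ_\lambda$. Put
\[
\partial y=\langle y/v_1,\dots,y/v_s\rangle\subset S^{d-1}V,\qquad \hT_y=V\cdot\partial y\subset S^dV .
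\]
In a relation $\sum_i w_i\,y/v_i=0$ with $w_i\in V$, each $w_i$ must be a multiple of $v_i$. Similarly, the $y/v_i$ are linearly independent. Hence $\dim\partial y=s$ and $\dim\hT_y=s(n-1)+1$. The space $\hT_y$ is the affine tangent space of $\Chow_\lambda^\circ$ at $y$.

A symmetric form annihilates the tangent space of the Segre--Veronese variety at $u_1^{\mu_1}\otimes\dots\otimes u_t^{\mu_t}$ if and only if it annihilates $\hT_y$, where $y=u_1^{\mu_1}\cdots u_t^{\mu_t}$. This is the observation behind the factorization in \cite{Oeding}. It shows that the spaces $D_y=\hT_y^\perp$ form a closed family over $\Chow_\mu$, and that the complement of their union is $U_{\mu,n}$.

One stratum is redundant, because $D_{u^{d-1}v}\subset D_{u^d}$. Let $Y_\mu$ be the quotient of $\Chow_\mu$ that identifies each point $u^{d-1}v$, if there are any, with $u^d$. It is again a compact semialgebraic set. To see this, embed $\Chow_\mu$ in a Euclidean space. Extend the map $u^{d-1}v\mapsto u^d$ to a continuous semialgebraic map $g$ from $\Chow_\mu$ to that space, and let $\epsilon$ be the distance to $\Chow_{(d-1,1)}$. Then $Y_\mu$ is the image of $y\mapsto(g(y),\epsilon(y),\epsilon(y)y)$.

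The space $Y_\mu$ is the disjoint union of the strata $\Chow^\circ_\lambda$ with $\lambda\prec\mu$ and $\lambda\neq(d-1,1)$. The spaces $D_y$ for $y$ in these strata form the image of the previous family under a proper map. They therefore define a linear discriminant on $Y_\mu$, with $\cH=\CC$ and $U=U_{\mu,n}$.

Call $\{y_1,\dots,y_j\}\subset Y_\mu$ free if the distinct factors of $y_1$, those of $y_2$, and so on, together form a linearly independent list.

\begin{lemma}\label{lem:derivatives}
Let $\gamma=\{y_1,\dots,y_j\}$ be free, and let $\gamma\cup\{y\}$ be a non-free extension in $Y_\mu$. Let $A\subset V$ be the span of the factors of the $y_i$, and let $A^+$ be the span of $A$ and the factors of $y$. Put $\partial\gamma=\sum_i\partial y_i$. Then
\[
\dim(\partial\gamma+\partial y)/\partial\gamma\ \geq\ \dim A^+/A+1 .
\]
\end{lemma}

\begin{proof}
Let $s$ be the number of distinct factors of $y$. Since the extension is not free, $\dim A^+/A\leq s-1$.

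Suppose first that $y$ has a factor $w\notin A$. We have $\partial\gamma\subset S^{d-1}A$, so the claim is clear if $\partial y\cap S^{d-1}A=0$. Otherwise, let $\varphi=\sum_v c_v\,y/v$ be a nonzero element of this intersection. It is not divisible by $w$. Hence $c_w\neq0$, and $w$ is a simple factor of $y$. Since this applies to every such $\varphi$, the intersection has dimension one.

Modulo $w$ we have $\varphi\equiv c_w\,y/w$. Unique factorization shows that all factors of $y$ lie in $A+\CC w$, so $\dim A^+/A=1$. Also $s\geq3$, because $y$ has a simple factor and is not of type $(d-1,1)$. The left side is therefore at least $s-1\geq2$.

Now suppose $A^+=A$. We must show that $\partial y\not\subset\partial\gamma$. Assume the contrary, and write $A=\bigoplus A_i$, where $A_i$ is spanned by the factors of $y_i$. All first derivatives of $y$ lie in $\partial y\subset\bigoplus S^{d-1}A_i$. As $d\geq3$, it follows that $y\in\bigoplus S^dA_i$.

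For a factor $v$ of $y$, write $v=\sum w_h$ and $y/v=\sum\psi_i$, with $w_h\in A_h$ and $\psi_i\in S^{d-1}A_i$. The products $w_h\psi_i$ with $h\neq i$ have distinct mixed multidegrees, so they all vanish. Thus $y\in S^dA_i$ for a single $i$, and $\partial y\subset\partial y_i$.

In the basis of $A_i$ formed by its factors, $y_i$ is a monomial $v^\lambda$. Let $v^\alpha\neq v^\lambda$ be a monomial occurring in $y$. For every $v_p$ dividing $v^\alpha$, differentiation shows that $v^\alpha=v^\lambda v_p/v_q$ for some $q\neq p$. This equation determines $p$. So $v^\alpha=v_p^d$ and $y_i=v_p^{d-1}v_q$, a type that is excluded. Hence $y=y_i$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:chow}
If $n\geq d(d+1)(k+1)$, then \textup{(F1)--(F3)} hold on $Y_\mu$ with $a=1$.
\end{lemma}

\begin{proof}
Extend the factors of a free set to a basis of $V$. Then $\hT_{y_i}$ is spanned by monomials of degree at least $d-1$ in the factors of $y_i$. Since $2(d-1)>d$, these spaces form a direct sum. Each point imposes one more condition than the dimension of its stratum. This proves (F1), (F2) and the first half of (F3).

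For a non-free extension, use the notation of Lemma~\ref{lem:derivatives}. Put $u=\dim A^+$ and $r=\dim A^+/A$, so that $u\leq d(j+1)$. Comultiplication gives a map $S^dV\to(V/A^+)\otimes S^{d-1}V$, which sends $w\varphi$ to $\bar w\otimes\varphi$ when $\varphi\in S^{d-1}A^+$. By Lemma~\ref{lem:derivatives}, the extension therefore imposes at least $(r+1)(n-u)$ conditions.

Choosing $A^+$ and then the factors of $y$ takes at most $r(n-u)+d(u-1)$ parameters. The difference is at least
\[
n-(d+1)u+d\ \geq\ d(d+1)(k-j)+d\ \geq\ k+1-j .\qedhere
\]
\end{proof}

\subsection{The boundary format}
In this subsection $n_1=m+1$. A tensor is a tuple $(f_0,\dots,f_m)$ of elements of $W'=(V_2\otimes\dots\otimes V_d)^*$. It is degenerate when the $f_i$ have a common zero on $Y$, and $\Det$ is their resultant \cite[Chapter 14, \S3]{GKZ}.

We need three classical theorems.
\begin{itemize}
\item For the complement of a projective hypersurface, the inclusion of its section by a general $\PP^k$ is $k$-connected \cite{HL}.
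\item The complement of a nodal curve in $\PP^2$ has abelian fundamental group (Deligne and Fulton \cite{Deligne}).
\item The complement of $p$ affine hyperplanes in general position in $\CC^k$ has the homotopy type of the $k$-skeleton of $(S^1)^p$ (Hattori \cite{Hattori}).
\end{itemize}

\begin{lemma}\label{lem:pi1}
The map $\Det\colon N_\bn\to\CC^*$ induces an isomorphism on $\pi_1$.
\end{lemma}

\begin{proof}
The hypersurface $X^\vee\subset\PP W$ is the image of the smooth variety of pairs $(y,[T])$ with $T(V_1\otimes y)=0$. The projection is an immersion wherever the derivative $T_yY\to V_1^*$ of $T$ is injective. This derivative is an arbitrary $(m+1)\times m$ matrix. So the tensors for which injectivity fails at some zero have codimension at least $3$.

A zero $y$ with injective derivative gives a smooth branch of $X^\vee$. Its tangent hyperplane is $(z\otimes y)^\perp$, where $z$ annihilates the image of the derivative. Distinct zeros thus give transverse branches.

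Three linearly independent zeros occur in codimension at least $3$. Three distinct dependent zeros lie on a line, which is contained in $Y$ because $Y$ is cut out by quadrics. The tensor vanishes along this line, so its derivative is not injective there.

It follows that a general plane section of $X^\vee$ is nodal. Hence $\pi_1(\PP W\setminus X^\vee)$ is abelian, and it is cyclic because $X^\vee$ is irreducible. The space $N_\bn$ is a principal $\CC^*$-bundle over this complement. So $\pi_1(N_\bn)$ is cyclic modulo a central subgroup, and is therefore abelian. Finally, the irreducible polynomial $\Det$ induces an isomorphism on $H_1$.
\end{proof}

\begin{lemma}\label{lem:twisted}
Let $\cL$ be a nontrivial local system of rank one on $N_\bn$, over any field. Then $H_i(N_\bn;\cL)=0$ for $i<k=\lfloor n_3/2\rfloor$.
\end{lemma}

\begin{proof}
The system $\cL$ is pulled back by $\Det$ from a system on $\CC^*$ with monodromy $q\neq1$. Project $N_\bn$ to the space $Q=(W')^m$ of tuples $f=(f_1,\dots,f_m)$. We claim that outside a closed subset of $Q$ of codimension at least $k$,
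\begin{enumerate}
\item[(i)] every set of at most $k+1$ zeros of $f$ on $Y$ is linearly independent, and
\item[(ii)] $f$ has a simple zero on $Y$.
\end{enumerate}

If (i) fails, then $f$ vanishes on a non-free extension, in the sense of (C), of a free set of some size $j\leq k$. As in Lemma~\ref{lem:exterior}, these $j+1$ points are linearly independent and have at most $m(j+1)-(n_3-j)$ parameters. They impose $m(j+1)$ conditions on $f$. The codimension is thus at least $n_3-j\geq k$.

The tuples for which (ii) fails form a closed cone. It suffices to bound the codimension of this cone within a linear subspace of $Q$. Take the subspace of tuples vanishing at $y_i=b_i\otimes c_i\otimes s$ for $1\leq i\leq k$, where the $b_i$ and $c_i$ are parts of bases. The derivative of $f$ at $y_i$ is an $m\times m$ matrix whose columns are values of $f$ on basis tensors. Exactly $2(k-1)$ of its columns are shared with the other matrices, namely the values on $b_i\otimes c_h\otimes s$ and $b_h\otimes c_i\otimes s$ for $h\leq k$, $h\neq i$.

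The shared columns of some matrix are dependent only in codimension at least $m-2k+3\geq k$. For any other value of the shared columns, the $k$ determinants are nonzero polynomials in disjoint sets of variables. They vanish together in codimension at least $k$. This proves the claim.

Let $f$ satisfy (i) and (ii). If $f$ has infinitely many zeros, the fibre $N_f$ of $N_\bn\to Q$ is empty. Otherwise $N_f\subset W'$ is the complement of the hyperplanes $f_0(y)=0$, where $y$ runs over the zeros of $f$. On $N_f$, the product formula for resultants reads
\[
\Det(f_0,f)=\text{const}\cdot\prod_y f_0(y)^{\operatorname{mult}_y f}.
\]
By (ii), $\cL$ is nontrivial on $N_f$.

By (i) and Hattori's theorem, the section of $N_f$ by a general linear subspace of dimension $k+1$ has the homotopy type of $S^1$ times the $k$-skeleton of a torus. Its inclusion in $N_f$ is $k$-connected. A nontrivial rank one system on a torus has no homology. Hence $H_i(N_f;\cL)=0$ for $i<k$.

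By Poincar\'e duality, $H^p_c(N_f;\cL)=0$ for $p>2\dim W'-k$. By the Leray spectral sequence, the part of $N_\bn$ over the good open subset of $Q$ has $H^p_c(-;\cL)=0$ for $p>2\dim W-k$. The remaining part has real dimension at most $2\dim W-2k$. So the same vanishing holds for $N_\bn$, and Poincar\'e duality gives the lemma.
\end{proof}

\section{Proof of main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Use the linear discriminant (B). By Lemma~\ref{lem:interior} and Theorem~\ref{thm:compare}, $H_i(\cU,N_\bn)=0$ for $i\leq\lfloor n/5\rfloor$. The spaces $W\setminus D_x$ form a bundle over $X$ that is fibre homotopy equivalent to the sphere bundle of $J$. Its fibres are $2\dim X$-connected. Proposition~\ref{prop:stable} and \eqref{eq:PD} give a $(2\dim X+1)$-connected map $\cU\to\Omega^\infty\bM(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
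Use (A) if $\delta\geq0$ and (C) if $\delta<0$. We first identify the spectrum of Proposition~\ref{prop:stable}.

A tensor is a section of $L^{\oplus n_1}$ on $Y$, and its value and derivative at $y$ can be prescribed arbitrarily. It lies in $D_y$ exactly when the value is zero and the derivative is not surjective. So the bundle with fibres $W\setminus D_y$ is fibre homotopy equivalent to the fibrewise join
\[
F=S(L^{\oplus n_1})*\cS .
\]
The suspension of $F_y$ is the smash product of the one-point compactification of $L_y^{\oplus n_1}$ with the cofibre of $(\cS_y)_+\to S^0$. Poincar\'e duality on $Y$ therefore identifies $\Gamma(Y;\Sigma^\infty F)$ with $\bE_\bn$.

If $\delta\geq0$, then $\cS_y\simeq\mathrm U(m)/\mathrm U(\delta)$ is $2\delta$-connected, and so $F_y$ is $2m$-connected. The map $\cU\to\Omega^\infty\bE_\bn$ is then $(2m+1)$-connected. Lemma~\ref{lem:interior} and Theorem~\ref{thm:compare} give (1).

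If $\delta=-a<0$, then $F_y=S^{2n_1-1}$, and the map $\cU\to\Omega^\infty\bE_\bn$ is $(2m+4a-3)$-connected. This exceeds the range supplied by Lemma~\ref{lem:exterior} and Theorem~\ref{thm:compare}. Replacing the composite map by an inclusion, we get
\begin{equation}\label{eq:rel}
H_i(\Omega^\infty\bE_\bn,N_\bn;\ZZ)=0\qquad\text{for }i<(2a-1)(\lceil n_3/a\rceil+1).
\end{equation}
This proves the statements on homology in (2) and (3). For $a\geq2$ both spaces are simply connected, since the degenerate tensors have codimension at least $a$ and the bottom cell of $\bE_\bn$ has dimension $2a-1$. The relative Hurewicz theorem completes (3).

Finally let $a=1$. By \eqref{eq:rel} and Lemma~\ref{lem:pi1}, the map induces an isomorphism of fundamental groups, which are infinite cyclic. Both spaces have the homotopy type of complexes with finite skeleta. So the relative homology groups $G_i$ of their universal covers are finitely generated modules over $\Lambda=\ZZ[q^{\pm1}]$.

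Suppose that the first nonzero $G_i$ has $i\leq\lfloor n_3/2\rfloor$. Choose a maximal ideal $\mathfrak m$ in its support. Then
\[
H_i(\Omega^\infty\bE_\bn,N_\bn;\Lambda/\mathfrak m)=G_i\otimes_\Lambda\Lambda/\mathfrak m\neq0 .
\]
If $q=1$ in the field $\Lambda/\mathfrak m$, this contradicts \eqref{eq:rel}. If $q\neq1$, then $H_{i-1}(N_\bn;\Lambda/\mathfrak m)=0$ by Lemma~\ref{lem:twisted}. Moreover, a connected loop space with fundamental group $\ZZ$ is homotopy equivalent to the product of $S^1$ and its universal cover. Thus $H_*(\Omega^\infty\bE_\bn;\Lambda/\mathfrak m)=0$, and we again have a contradiction.

Hence $G_i=0$ for $i\leq\lfloor n_3/2\rfloor$. The relative Hurewicz theorem, applied to the universal covers, completes (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Use the linear discriminant on $Y_\mu$. Lemma~\ref{lem:chow} with $k=i+1$ and Theorem~\ref{thm:compare} show that $U_{\mu,n}\to\cU$ is an isomorphism on $H_i$.

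Ordering the strata $\Chow^\circ_\lambda$ by the number $s$ of parts of $\lambda$ gives a filtration of $Y_\mu$ by closed subsets. A stratum has complex dimension $s(n-1)$. Over it, the spaces $W\setminus D_y$ form a bundle equivalent to the sphere bundle of $J$, with fibre $S^{2s(n-1)+1}$. Proposition~\ref{prop:stable} gives a $(2n-1)$-connected map $\cU\to\Omega^\infty\bE_{\mu,n}$, and \eqref{eq:PD} identifies the layers.
\end{proof}

\subsection{Generating functions and periodicity}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
For a connected spectrum $\bE$ of finite type, $H^*(\Omega^\infty\bE;\QQ)$ is the free graded-commutative algebra on $H^*(\bE;\QQ)$. The Thom isomorphism gives
\[
H^i(\bM(Z))=H^{i-1}(Z),\qquad H^i(\bE_\bn)=H^{i+2\delta+1}(Y,\cS).
\]
This proves (1) and (2).

For (3), the stratum $\Chow^\circ_\lambda$ is the quotient by $\prod_p\mathfrak S_{m_p}$ of the complement of the diagonals in $(\PP^{n-1})^s$. The diagonals have real codimension $2n-2$. In degrees below $2n-3$, the rational cohomology of the stratum is therefore the ring of invariants of $\QQ[h_1,\dots,h_s]$, where $\deg h_i=2$. Its Hilbert series is $\prod_p\prod_{r\leq m_p}(1-t^{2r})^{-1}$. In our range all layers have rational cohomology only in odd degrees, so the connecting maps of the filtration vanish.
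\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
Let $L_h$ be the pullback to $X$ of $\mathcal O(1)$ from the $h$-th factor, and let $L_X=\bigotimes L_h$. As smooth bundles, $J\cong L_X\oplus(T^*X\otimes L_X)$. The Euler sequences give
\[
J-TX=n\beta+d-(d-1)L_X,\qquad\text{where }\beta=\sum_h(L_X\otimes L_h^{-1}-L_h).
\]
The group $H_i(\Omega^\infty\bM(X))$ depends only on the cells of $\bM(X)$ of dimension at most $i+1$. We may therefore restrict to $(\PP^i)^d\subset X$, on which $\beta$ and $L_X$ do not depend on $n$. The stable spherical fibration of a virtual bundle of rank zero on a finite complex has finite order \cite{Atiyah}. This proves periodicity.

For $H_2$ we use a Steenrod square, as Aumonier does for plane curves \cite{Aumonier}. The spectrum $\bM(X)$ has one cell of dimension $1$, and its next cells have dimension $3$. So $\pi_1=\ZZ$, and $\pi_2$ is generated by the Hopf map on the bottom cell. This element of order at most two vanishes exactly when $\mathrm{Sq}^2$ of the Thom class is nonzero, that is, when
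\[
c_1(J-TX)=(\dim X+1)\,c_1(L_X)-2c_1(TX)
\]
is nonzero modulo $2$. That happens exactly when $\dim X=d(n-1)$ is even. Since $\Omega^\infty\bM(X)$ is equivalent to the product of $S^1$ and its universal cover, its $H_2$ equals its $\pi_2$.
\end{proof}

\subsection{Examples}
Consider the boundary format $(b+c-1)\times b\times c$ with $b\geq c$. In degrees below $\lfloor c/2\rfloor$, the group $\pi_{2j+1}(N_\bn)$ has rank $j+1$, and the even homotopy groups are finite. Applying the last argument to $c_1(\zeta)$ shows, for $c\geq6$, that
\[
\pi_2(N_\bn)=\begin{cases}\ZZ/2&\text{if $b$ and $c$ are both odd,}\\0&\text{otherwise.}\end{cases}
\]

For $\delta\geq0$, the rational cohomology of the Stiefel bundle $\cS$ is that of the Koszul complex
\[
H^*(Y;\QQ)\otimes\textstyle\bigwedge(x_{\delta+1},\dots,x_m),\qquad \deg x_r=2r-1,\quad dx_r=c_r(\zeta).
\]
Take the format $(2b-2)\times b\times b$ with $b$ large, which has $\delta=0$. If $h$ and $h'$ are the hyperplane classes on $Y$, then $c_1(\zeta)=(2-b)(h+h')$, and $c(\zeta)\equiv(1-h^2)^b$ modulo $h+h'$. In low degrees $H^*(\cS;\QQ)$ is thus $\QQ[h]/(h^2)\otimes\bigwedge(x_3,x_4,\dots)$.

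For large $b$, Corollary~\ref{cor:rational} gives the following numbers of generators of the rational cohomology ring in degrees up to $12$. There are none in the degrees not shown.
\[
\begin{array}{l|ccccccc}
\text{degree}&1&3&5&7&9&11&12\\ \hline
(2b-1)\times b\times b&1&2&3&4&5&6&0\\
(2b-2)\times b\times b&1&3&5&7&8&9&1\\
b\times b\times b&1&3&6&10&15&21&0\\
\text{cubic forms in $b$ variables, }\Det\neq0&2&2&3&4&5&6&0
\end{array}
\]
The last row consists of the coefficients of
\[
\frac{t}{1-t^2}+\frac{t}{(1-t^2)(1-t^4)(1-t^6)} .
\]
Its two terms come from the two factors of the hyperdeterminant of a cubic: the discriminant, and the equation of the dual of $\Chow_{(1,1,1)}$.

\end{document}
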